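\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\chat}{\widehat{\mathbb C}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Gr}{\operatorname{Gr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\eproof{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Bending length bounds the $L^1$-norm of a projective structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Schwarzian differential $\Phi$ and the bending lamination
$\lambda$ of a complex projective structure on a closed surface satisfy
$\|\Phi\|_1\le\frac32L(\lambda)$. This implies, with a smaller constant, the
bound on $\|\Phi\|_2$ that Bridgeman and Bromberg obtained from $W$-volume.
The proof applies the Kraus--Nehari inequality once and integrates.
\end{abstract}

\section{Introduction}

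A complex projective structure $\Sigma$ on a closed surface of genus at least
two can be described analytically or geometrically. The analytic data are a
Riemann surface $X_\Sigma$ and the Schwarzian derivative $\Phi_\Sigma$ of the
developing map. The geometric data, due to Thurston, are a hyperbolic surface
$Y_\Sigma$ and a measured lamination $\lambda_\Sigma$ along which it is bent.
The $L^p$-norms of $\Phi_\Sigma$ and the length $L(\lambda_\Sigma)$ of
$\lambda_\Sigma$ on $Y_\Sigma$ all record how far $\Sigma$ is from the Fuchsian
structure on $X_\Sigma$, and one may ask how they control one another.

Bridgeman, Brock and Bromberg \cite[Theorem 2.10]{BBB} showed that
$L(\lambda_\Sigma)\le4\pi|\chi(\Sigma)|\,\|\Phi_\Sigma\|_\infty$ by integrating
Anderson's upper bound \cite{And} for the projective metric. In the opposite
direction there is the following result.

\begin{theorem}[Bridgeman--Bromberg, {\cite[Theorem 1.2]{BB1}}]\label{BB}
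If $\Sigma$ is the quotient of a domain in $\chat$, then
$$\|\Phi_\Sigma\|_2\le\left(1+\|\Phi_\Sigma\|_\infty\right)\sqrt{L(\lambda_\Sigma)}.$$
\end{theorem}

They later removed the hypothesis on $\Sigma$ \cite[Theorem 2.10]{BB2}. Both
proofs rely on the $W$-volume of Krasnov and Schlenker \cite{KS}, which is built
from Epstein surfaces in hyperbolic $3$-space. Here we give a short
two-dimensional proof of a stronger statement.

\begin{theorem}\label{main}
Every projective structure $\Sigma$ on a closed surface of genus at least two
satisfies
$$\|\Phi_\Sigma\|_1\le\frac32\,L(\lambda_\Sigma).$$
Consequently
$$\|\Phi_\Sigma\|_2\le\sqrt{\tfrac32\|\Phi_\Sigma\|_\infty L(\lambda_\Sigma)}
\le\sqrt{\tfrac38}\left(1+\|\Phi_\Sigma\|_\infty\right)\sqrt{L(\lambda_\Sigma)}.$$
\end{theorem}

This contains Theorem \ref{BB} and its extension in \cite{BB2}. When the
developing map is injective, $\|\Phi_\Sigma\|_\infty\le3/2$ by the Kraus--Nehari
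inequality, so the constant $5/2$ in \cite[Corollary 1.3]{BB1} also improves.

\begin{corollary}
If $\Sigma$ is the quotient of a simply connected domain in $\chat$, then
$$\|\Phi_\Sigma\|_2\le\frac32\sqrt{L(\lambda_\Sigma)}.$$
\end{corollary}

The proof rests on a pointwise lower bound for the projective metric: its area
form exceeds the hyperbolic one by at least $\frac23|\Phi_\Sigma|$
(Lemma \ref{pointwise}). The total excess area is $L(\lambda_\Sigma)$, and the
theorem follows.

The ingredients are old. Integrating a comparison between these two metrics is
the method of \cite{BBB}. Applying the Kraus--Nehari inequality on disks where
the developing map is injective is standard; see \cite[Lemma 5.1]{KM}.
Lemma \ref{pointwise} is the classical estimate
$|S\psi(0)|\le6(1-|\psi'(0)|^2)$ for univalent self-maps $\psi$ of the unit disk
fixing $0$ (see \cite{Neh53,Singh}), applied to round disks. We prove it by the
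familiar device of composing with a Koebe function. What this note adds is the
observation that this estimate bounds the Schwarzian by the bending length.

\section{Complex projective structures}\label{background}

This section fixes notation and states the standard facts we use. A general
reference is \cite{Dum}.

\subsubsection*{The Schwarzian derivative}

Identify the universal cover of $X_\Sigma$ with the unit disk $\Delta$, and let
$f\colon\Delta\to\chat$ be the developing map. (If $\Sigma=\Omega/\Gamma$ for a
domain $\Omega$, this is the universal covering $\Delta\to\Omega$.) The
Schwarzian derivative $Sf=f'''/f'-\frac32(f''/f')^2$ vanishes on M\"obius maps
and obeys the chain rule
\begin{equation}\label{chain}
S(f\circ\psi)=(Sf\circ\psi)\,(\psi')^2+S\psi.
\end{equation}
Put $\phi=Sf$. Then $\phi\,dz^2$ is the lift of $\Phi_\Sigma$.

The hyperbolic metric is $\hat g_h=\rho_h|dz|^2$ with $\rho_h=4/(1-|z|^2)^2$. As
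in \cite{BB1}, $\|\Phi_\Sigma\|_p$ is the $L^p$-norm of the function
$|\phi|/\rho_h$ on $X_\Sigma$ with respect to hyperbolic area. In particular,
$\|\Phi_\Sigma\|_1$ is the integral of $|\phi|\,dx\,dy$ over a fundamental
domain. It is a continuous function of $\Sigma$, because
$(X_\Sigma,\Phi_\Sigma)$ depends continuously on $\Sigma$ \cite[\S3.3]{Dum}.

The one analytic input is the following consequence of the area theorem.

\begin{theorem}[Kraus, Nehari \cite{Neh49}]\label{KN}
If $F\colon\Delta\to\chat$ is univalent, then $|SF(0)|\le6$.
\end{theorem}

\subsubsection*{The projective metric}

A {\em round disk} centered at $z\in\Delta$ is a holomorphic map
$\psi\colon\Delta\to\Delta$ such that $\psi(0)=z$ and $f\circ\psi$ is M\"obius.
Such a map is univalent, since $f\circ\psi$ is. The {\em projective metric} is
$\hat g_\Sigma=\rho_\Sigma|dz|^2$, where
$$\rho_\Sigma(z)=\inf_\psi\frac4{|\psi'(0)|^2}$$
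and $\psi$ runs over the round disks centered at $z$. If $f$ is replaced by
$f\circ A$ for an automorphism $A$ of $\Delta$, then each of $\rho_h$,
$\rho_\Sigma$ and $|\phi|$ is composed with $A$ and multiplied by $|A'|^2$. All
three therefore define area forms on $\Sigma$.

\subsubsection*{The Thurston parameterization}

Grafting assigns a projective structure $\Gr(Y,\lambda)$ to a marked hyperbolic
surface $Y$ and a measured lamination $\lambda$.

\begin{theorem}[Thurston; see \cite{KT}, {\cite[\S2]{Tan}}, {\cite[\S4]{Dum}}]
\label{thurston}
The map $\Gr$ is a homeomorphism onto the space of marked projective
structures. If $\lambda$ is a simple closed geodesic $\gamma$ with weight
$\theta$, then the projective metric of $\Gr(Y,\lambda)$ is obtained by cutting
$Y$ along $\gamma$ and inserting a flat cylinder of circumference
$\ell_Y(\gamma)$ and height $\theta$.
\end{theorem}

By definition $\Sigma=\Gr(Y_\Sigma,\lambda_\Sigma)$. Weighted simple closed
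geodesics are dense among measured laminations \cite{PH}, and the length $L$ on
$Y$ is the continuous extension of $\theta\gamma\mapsto\theta\,\ell_Y(\gamma)$
\cite{Ker}.

\section{Comparing $\hat g_h$ and $\hat g_\Sigma$}

Applied directly to round disks, Theorem \ref{KN} gives
$\frac23|\phi|\le\rho_\Sigma$. Composing first with a Koebe function gains the
extra term $\rho_h$.

\begin{lemma}\label{pointwise}
At every point of $\Delta$,
$$\rho_h+\frac23|\phi|\le\rho_\Sigma.$$
\end{lemma}

\noindent{\bf Proof:}
After precomposing $f$ with an automorphism of $\Delta$, we may assume that the
point is $0$. Choose $\omega$ with $|\omega|=1$ and $\phi(0)=\omega^2|\phi(0)|$.
The Koebe function
$$k(z)=\frac z{(1-\omega z)^2}=z+2\omega z^2+3\omega^2z^3+\cdots$$
is univalent on $\Delta$, and $Sk(0)=-6\omega^2$.

Let $\psi$ be a round disk centered at $0$. Since $S(f\circ\psi)=0$, the chain
rule \eqref{chain} gives $S\psi(0)=-\phi(0)\psi'(0)^2$, and then
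$$S(k\circ\psi)(0)=Sk(0)\,\psi'(0)^2+S\psi(0)
=-\omega^2\left(6+|\phi(0)|\right)\psi'(0)^2.$$
The map $k\circ\psi$ is univalent, so by Theorem \ref{KN} this number has
modulus at most $6$. Equivalently,
$$4+\frac23|\phi(0)|\le\frac4{|\psi'(0)|^2}.$$
As $\rho_h(0)=4$, taking the infimum over $\psi$ proves the lemma.
\eproof

It remains to integrate.

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
Suppose first that $\lambda_\Sigma=\theta\gamma$ is a weighted simple closed
geodesic. By Gauss--Bonnet, $\hat g_h$ and $Y_\Sigma$ both have area
$2\pi|\chi(\Sigma)|$. By Theorem \ref{thurston}, the area of $\hat g_\Sigma$ is
that of $Y_\Sigma$ plus that of the cylinder. Integrating Lemma \ref{pointwise}
over $\Sigma$ therefore gives
$$\frac23\|\Phi_\Sigma\|_1\le\area(\hat g_\Sigma)-\area(\hat g_h)
=\theta\,\ell_{Y_\Sigma}(\gamma)=L(\lambda_\Sigma).$$

In general, choose weighted simple closed geodesics
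$\lambda_n\to\lambda_\Sigma$ and put $\Sigma_n=\Gr(Y_\Sigma,\lambda_n)$. Then
$\Sigma_n\to\Sigma$ by Theorem \ref{thurston}, so
$$\|\Phi_\Sigma\|_1=\lim\|\Phi_{\Sigma_n}\|_1\le\frac32\lim L(\lambda_n)
=\frac32L(\lambda_\Sigma).$$

Finally, since $4x\le(1+x)^2$,
$$\|\Phi_\Sigma\|_2^2\le\|\Phi_\Sigma\|_\infty\|\Phi_\Sigma\|_1
\le\frac32\|\Phi_\Sigma\|_\infty L(\lambda_\Sigma)
\le\frac38\left(1+\|\Phi_\Sigma\|_\infty\right)^2L(\lambda_\Sigma).$$
Taking square roots completes the proof.
\eproof

\end{document}
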